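\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofc}[1]{\noindent{\sc Proof} of Theorem \ref{#1}.\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ou}{\overline{u}}
\newcommand{\ov}{\overline{v}}
\newcommand{\ws}{w_\star}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
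\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\begin{document}
\title{Lorenz chaos in a one-dimensional forager-exploiter model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The taxis cascade
\[
\left\{\begin{array}{l}
u_t=u_{xx}-\chi_1(uw_x)_x,\\[1mm]
v_t=v_{xx}-\chi_2(vu_x)_x,\\[1mm]
w_t=dw_{xx}-\lambda(u+v)w-\mu w+r
\end{array}\right.
\]
is studied under no-flux boundary conditions in an arbitrary bounded interval, all coefficients being positive constants.

It is shown that for an open set of parameters there is an open set of initial data whose solutions follow the classical Lorenz system for all time, in the sense that they track a Lorenz trajectory with prescribed accuracy on every time window of prescribed length. The system then has positive topological entropy. Moreover, linear stability of the homogeneous equilibrium is found to be insufficient for homogenization.
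\end{abstract}

\section{Introduction}
When one species searches for food and a second one merely follows the first, the followers deplete the very patches that have attracted their guides. To describe the resulting feedback, Tania, Vanderlei, Heath and Edelstein-Keshet (\cite{tania}) introduced a model for the densities $u$ of foragers, $v$ of exploiters and $w$ of a nutrient. In a bounded open interval $\Omega$ it reads
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=u_{xx}-\chi_1(uw_x)_x, & x\in\Omega,\ t>0,\\[1mm]
v_t=v_{xx}-\chi_2(vu_x)_x, & x\in\Omega,\ t>0,\\[1mm]
w_t=dw_{xx}-\lambda(u+v)w-\mu w+r,\qquad & x\in\Omega,\ t>0,\\[1mm]
u_x=v_x=w_x=0, & x\in\partial\Omega,\ t>0.
\end{array}\right.
\end{equation}
The spatial averages $\ou$ and $\ov$ are conserved, and they determine the homogeneous equilibrium $(\ou,\ov,\ws)$ with $\ws:=\frac{r}{\lambda(\ou+\ov)+\mu}$.

Tao and Winkler (\cite{TW}) proved that all solutions of (\ref{0}) are global and bounded, and that they approach this equilibrium if one of the two populations is suitably small. They pointed to the linear stability criterion from \cite{tania} as the presumable borderline for such behavior, and they raised the question how strongly the second taxis mechanism can destabilize homogeneity. The simulations in \cite{tania} show persistent oscillations already in one dimension. Later analytical work has mainly addressed solvability and stabilization in higher dimensions, under smallness assumptions or in the presence of damping (\cite{win}, \cite{WW}, \cite{black}). The most complex behavior established so far seems to be periodicity in time: Cao, Chu and Jin (\cite{CCJ}) recently proved that Hopf bifurcations occur as $r$ increases.

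Chaos has been observed numerically in other taxis systems (\cite{PH}), but proofs of chaos in autonomous parabolic problems with constant coefficients are scarce. We mention a computer-assisted result on the Kuramoto-Sivashinsky equation (\cite{WZ}) and analytical results on equations of Ginzburg-Landau type (\cite{TZ}, \cite{OTZ}).

\medskip\noindent
{\bf Main results.}\quad
We shall see that (\ref{0}) is chaotic, and that it in fact reproduces the Lorenz system
\begin{equation}\label{lor}
\dot\xi_1=10(\xi_2-\xi_1),\qquad \dot\xi_2=(28-\xi_3)\xi_1-\xi_2,\qquad \dot\xi_3=\xi_1\xi_2-\tfrac83\xi_3
\end{equation}
with its classical coefficients. We write $\varphi_s$ for the flow of (\ref{lor}). The ball
\[
\BB:=\{\xi\in\R^3\ |\ \xi_1^2+\xi_2^2+(\xi_3-38)^2\le2000\}
\]
is positively invariant and absorbing, and the map
$\pi(\xi):=(\xi_1^2,\xi_1\xi_2,\xi_2^2,\xi_3)$
determines $\xi$ up to the symmetry $\xi\mapsto(-\xi_1,-\xi_2,\xi_3)$ of (\ref{lor}).

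By a {\em parameter vector} we mean a point $(\chi_1,\chi_2,d,\lambda,\mu,r,\ou,\ov)\in(0,\infty)^8$. Given such a vector, let $\cX\subset(W^{3,2}(\Omega))^3$ consist of all triples $(u,v,w)$ which are positive in $\overline\Omega$, satisfy the boundary conditions, and have the averages $\ou$ and $\ov$. By \cite[Theorem 1.1]{TW} and parabolic regularity, (\ref{0}) generates a continuous global semiflow $(\Phi_t)_{t\ge0}$ on $\cX$.

\begin{theo}\label{theo1}
Let $\Omega\subset\R$ be a bounded open interval, $T>0$ and $\delta>0$. Then there is a nonempty open set $\cP\subset(0,\infty)^8$ such that for each parameter vector in $\cP$ one can find $\Theta>0$, a nonempty open set $\cU\subset\cX$ and a continuous map $\Pi:\cX\to\R^4$ with the following properties.
\begin{itemize}
\item[(i)] For all $y\in\cU$ and all $t_0\ge0$ there exists $\xi\in\BB$ such that
\begin{equation}\label{shadow}
\big|\Pi(\Phi_{t_0+\Theta s}\,y)-\pi(\varphi_s\xi)\big|\le\delta\qquad\mbox{for all }s\in[0,T].
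\end{equation}
\item[(ii)] For all $\xi\in\BB$ there exists $y\in\cU$ such that (\ref{shadow}) holds with $t_0=0$.
\item[(iii)] The solutions starting in $\cU$ remain at a positive distance from $(\ou,\ov,\ws)$.
\end{itemize}
\end{theo}
The observable $\Pi$ depends only on three consecutive cosine modes. The solutions in question are rapidly oscillating waves of small amplitude, and it is their envelope that obeys (\ref{lor}). Although (\ref{shadow}) is only approximate, it entails chaos in an exact sense.

\begin{theo}\label{theo2}
In Theorem \ref{theo1}, let $T$ be sufficiently large and $\delta$ be sufficiently small. Then $\cP$ and $\cU$ can be chosen such that for each parameter vector in $\cP$ there is a compact positively invariant set $\cA\subset\cX$ which contains $\Phi_t(\cU)$ for all $t\ge\Theta$, and on which $(\Phi_t)_{t\ge0}$ has positive topological entropy.
\end{theo}
As solutions may be extended constantly in further variables, positive entropy also occurs in rectangular domains of any dimension. The calculations behind these results moreover show that linear stability does not decide on homogenization.

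\begin{theo}\label{theo3}
For each bounded open interval $\Omega$ there are parameter vectors for which $(\ou,\ov,\ws)$ is linearly exponentially stable in $\cX$, while $\cX$ contains a nonconstant time-periodic solution of (\ref{0}).
\end{theo}
Our parameters come from successive limit procedures in which $d$ is large, and we do not give numerical values for them. Nor do we claim that every orbit in $\cA$ is unstable. Theorems \ref{theo1} and \ref{theo3} are proved by hand. Theorem \ref{theo2} additionally uses one published computer-assisted fact on (\ref{lor}), stated in Section \ref{sect6}.

\medskip\noindent
{\bf Plan of the proof.}\quad
Near an oscillatory instability at high mode number, the envelope is governed by a nonlocal Ginzburg-Landau equation. For large $d$ this equation is close to the focusing cubic Schr\"odinger equation, and at the threshold of modulational instability it reduces to a system of Lorenz type. Section \ref{sect3} shows that (\ref{0}) leaves enough freedom to produce precisely (\ref{lor}). Sections \ref{sect4} and \ref{sect5} justify the two reductions for all times, which requires control of the slow long waves caused by mass conservation.

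Several ideas in this scheme are known. Mean-field amplitude equations go back to \cite{KD}, and have been justified for other problems in \cite{PW} and \cite{schneider97}; on the role of conservation laws see \cite{WhZ}. Iterating finite-time approximations to obtain pseudo-orbits is an idea from \cite{schneider94}. Lorenz-type models were derived formally from Ginzburg-Landau equations in \cite{MN} and \cite{CCT}. The argument by crossing paths in Section \ref{sect6} is that of topological horseshoes (\cite{KY}).

\section{Rescaling and an oscillatory instability}\label{sect2}
A parabolic rescaling only multiplies $\lambda$, $\mu$ and $r$ by a common factor. We may therefore assume that $\Omega=(0,N\pi)$, with an integer $N$ at our disposal, and we write $\eps:=\frac1N$. Let
\begin{equation}\label{coef}
\begin{gathered}
\eta:=\frac1{2\sqrt d},\qquad \gamma:=\frac1{\eta\chi_2\ou},\qquad \kappa:=\frac1{\eta\chi_2\ov},\qquad \rho:=\frac{\lambda\ov}d,\\
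\beta:=\frac{\lambda(\ou+\ov)+\mu}d,\qquad K:=\frac{\chi_1\chi_2\lambda\ou\,\ov\,\ws}{4d^2}.
\end{gathered}
\end{equation}
The substitution $t=\eta\tau$, $v=\ov(1+V)$, $u=\ou(1+\gamma U)$, $w=\ws(1+\frac\rho KW)$ turns (\ref{0}) into
\begin{equation}\label{sys}
\left\{\begin{array}{rcl}
V_\tau&=&\eta V_{xx}-((1+V)U_x)_x,\\[1mm]
U_\tau&=&\eta U_{xx}-((1+\gamma U)W_x)_x,\\[1mm]
4\eta W_\tau&=&W_{xx}-\beta W-(V+\kappa U)(K+\rho W).
\end{array}\right.
\end{equation}
Any six positive numbers $\eta,\gamma,\kappa,\rho,\beta,K$ fulfilling
\begin{equation}\label{adm}
\rho\Big(1+\frac\kappa\gamma\Big)<\beta
\end{equation}
arise in this way: take $\ov=\chi_1=1$ and solve (\ref{coef}) successively for $d,\chi_2,\ou,\lambda,\mu$ and $r$.

By even reflection we write $Y=(V,U,W)=\sum_{k\in\eps\Z}Y_ke^{ikx}$, where $Y_k=Y_{-k}\in\R^3$ and $V_0=U_0=0$. Then (\ref{sys}) becomes $Y_\tau=LY+Q(Y,Y)$ with $(LY)_k=L(k)Y_k$ and
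\[
Q(Y,Y')_k=\frac12\sum_{k_1+k_2=k}JF_{k_1,k_2}[Y_{k_1},Y'_{k_2}],\qquad J:=\operatorname{diag}\Big(1,1,\frac1{4\eta}\Big).
\]
Here, for vectors $Y,Y'\in\C^3$ and with $k=k_1+k_2$,
\begin{equation}\label{F}
F_{k_1,k_2}[Y,Y']:=\begin{pmatrix}k(k_2VU'+k_1V'U)\\ \gamma k(k_2UW'+k_1U'W)\\ -\rho\big((V+\kappa U)W'+(V'+\kappa U')W\big)\end{pmatrix},
\end{equation}
and the matrix $L(k)$ is such that $(z-L(k))Y=JF$ means
\begin{equation}\label{res}
\begin{gathered}
(z+\eta k^2)V-k^2U=F^1,\qquad (z+\eta k^2)U-k^2W=F^2,\\
(\beta+k^2+4\eta z)W+K(V+\kappa U)=F^3.
\end{gathered}
\end{equation}
We shall work near the {\em critical coefficients}
\begin{equation}\label{crit}
\beta=1+4\eta^2,\qquad K=2\beta^2,\qquad\kappa=0,\qquad\gamma=a\eta,
\end{equation}
where $a>0$ and $\rho\in(0,1)$ are fixed and $\eta$ is small.

\begin{lem}\label{lem_lin}
Assume (\ref{crit}). For $k\notin\{0,\pm1\}$, all eigenvalues of $L(k)$ have negative real part. The matrix $L(1)$ has one negative eigenvalue and the eigenvalues $\pm i\omega$, where $\omega=\sqrt{1+3\eta^2}$. The branch $\Lambda(k)$ through $i\omega$ satisfies
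\[
\Lambda(k)=i\omega+ic(k-1)-D(k-1)^2+O(|k-1|^3)
\]
with $c\in\R$, and as $\eta\to0$ we have
\begin{equation}\label{cD}
c=\frac32+O(\eta^2),\qquad D=\eta-\frac i8+O(\eta^2),\qquad \partial_K\Lambda(1)=\frac{i+2\eta}4+O(\eta^2).
\end{equation}
An eigenvector for $i\omega$ is $\psi:=(1,S,S^2)$ with $S:=i\omega+\eta$. The coefficient of $\psi$ in the eigenvector expansion of $JF$ is
\begin{equation}\label{ell}
\ell(F)=\frac{1-i\eta}2\Big(F^1+(\eta-i)F^2-\frac{i+\eta}2F^3\Big)+O(\eta^2|F|).
\end{equation}
\end{lem}
\proof
The eigenvalues are the roots of
\[
(z+\eta k^2)^2(\beta+k^2+4\eta z)+Kk^4=:a_3z^3+a_2z^2+a_1z+a_0.
\]
For $k\ne0$ all $a_j$ are positive, and $a_1a_2-a_0a_3=2\eta\beta^2k^2(1-k^2)^2$. The first claims thus follow from the Routh-Hurwitz criterion, with $\omega^2=a_1/a_3$ at $k=1$. Since $\re\Lambda$ is maximal at $k=1$, the number $c$ is real. The root $z=i$ is simple at $(k,\eta)=(1,0)$, so that $\Lambda$ is analytic near this point, with
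\[
\Lambda(k)=\frac{i\sqrt2\,k^2}{\sqrt{1+k^2}}-\eta k^2\Big(\frac{1-k^2}{1+k^2}\Big)^2+O(\eta^2).
\]
This gives $c$ and $D$. With $M:=\beta+1+4i\eta\omega$ we have $S^2M=-K$, whence $\psi$ and $(1,\frac1S,\frac1{SM})$ are right and left null vectors of (\ref{res}) at $(z,k)=(i\omega,1)$. Therefore
\[
\ell(F)=\Big(2+\frac{4\eta S}M\Big)^{-1}\Big(F^1+\frac{F^2}S+\frac{F^3}{SM}\Big),
\]
which yields (\ref{ell}). Finally, $\partial_K\Lambda(1)=\ell(0,0,-1)$.
\qed

Owing to its triangular structure, (\ref{sys}) is semilinear in a suitable norm. With $[k]:=1+|k|$ we set
\[
|(V,U,W)|_k:=[k]|V|+[k]^{3/2}|U|+[k]^2|W|,\qquad \|Y\|:=\sum_k|Y_k|_k.
\]
\begin{lem}\label{lem_norm}
There are $C>0$ and $c_1>0$, locally uniform with respect to the coefficients and independent of $N$, such that
\[
|JF_{k_1,k_2}[Y,Y']|_k\le C[k]^{3/2}|Y|_{k_1}|Y'|_{k_2}\qquad\mbox{whenever }k=k_1+k_2,
\]
and such that $|e^{\tau L(k)}Y|_k\le e^{-c_1k^2\tau}|Y|_k$ for all $\tau\ge0$ and $|k|\ge C$.
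\end{lem}
\proof
The first inequality follows from (\ref{F}) and $[k]\le[k_1][k_2]$. The second holds because in the norm $|\cdot|_k$ we have $L(k)=-k^2\operatorname{diag}(\eta,\eta,\frac1{4\eta})+O([k]^{3/2})$.
\qed

As $\frac32<2$, the variation-of-constants formula shows that solutions exist as long as $\|Y\|$ stays bounded. Both estimates persist if all weights are multiplied by a positive power of $[k]$. For fixed $N$, a bound on $\|Y\|$ therefore implies bounds in all Sobolev spaces at positive times.

\section{The cubic coefficients. Proof of Theorem \ref{theo3}}\label{sect3}
Throughout this section we assume (\ref{crit}). Two critical waves can interact in five ways, and we let $Y^{(1)},\dots,Y^{(5)}$ be the corresponding solutions of (\ref{res}):
\[
\begin{array}{c|c|c|l}
&(z,k)&F&\\ \hline
Y^{(1)}&(2i\omega,2)&\frac12F_{1,1}[\psi,\psi]&\\[1mm]
Y^{(2)}&(0,2)&F_{1,1}[\psi,\bar\psi]&\\[1mm]
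Y^{(3)}&(2i\omega,0)&F_{1,-1}[\psi,\psi]&\\[1mm]
Y^{(4)}&(0,0)&F_{1,-1}[\psi,\bar\psi]&\mbox{subject to }V=U=0\\[1mm]
Y^{(5)}&(ick,k)&F_{1+k,-1}[\psi,\bar\psi]&\mbox{in the limit }k\to0.
\end{array}
\]
The difference between the last two reflects mass conservation. Dividing the first two equations in (\ref{res}) by $k$, we find that
\begin{equation}\label{Y5}
Y^{(5)}=Y^{(4)}+(V^{(5)},U^{(5)},-2\beta V^{(5)}),\qquad (V^{(5)},U^{(5)})=\frac{2\omega}c\big(1,\gamma|S|^2\big).
\end{equation}
We define $g,h\in\C$ and a linear map $\Gamma:\R^2\to\C$ by
\begin{align}
g&:=-\ell\Big(F_{2,-1}[Y^{(1)},\bar\psi]+F_{0,1}[Y^{(5)},\psi]\Big),\label{g}\\
h&:=-\ell\Big(F_{2,-1}[Y^{(2)},\psi]+F_{0,1}[Y^{(3)},\bar\psi]+F_{0,1}[2Y^{(4)}-Y^{(5)},\psi]\Big),\label{h}\\
\Gamma(V,U)&:=\ell\Big(F_{0,1}[(V,U,-2\beta V),\psi]\Big).\nonumber
\end{align}

\begin{lem}\label{lem_gh}
Let $E:=18-11\rho-\rho^2$. Then up to errors $O(\eta^2)$,
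\[
\im g=\frac E{12},\qquad \re g=\frac\eta{12}\big(134-133\rho+24\rho^2-6a(4-\rho)\big),\qquad \re h=\frac\eta3(7-8\rho-18\rho^2).
\]
Moreover, $\re\Gamma(V,U)=\eta(1-2\rho)V+O\big(\eta^2(|V|+|U|)\big)$.
\end{lem}
\proof
All identities in this proof hold up to $O(\eta^2)$, so that $S=i+\eta$, $\beta=1$ and $K=2$. The equations for $Y^{(1)}$ are
\[
(2i+4\eta)V-4U=2i+2\eta,\qquad (2i+4\eta)U-4W=-2ia\eta,\qquad (5+8i\eta)W+2V=\rho(1-2i\eta),
\]
and their solution is
\[
Y^{(1)}=\frac13\begin{pmatrix}4\rho-5+i\eta(27-24\rho-10a)\\ i(2\rho-4)+\eta(16\rho-20+5a)\\ 2-\rho+i\eta(10\rho-14+4a)\end{pmatrix}.
\]
The equations for $Y^{(2)}$ are $4\eta V-4U=4\eta$, $4\eta U-4W=0$ and $5W+2V=2\rho$. Both systems are nonsingular at $\eta=0$. For $Y^{(3)}$ and $Y^{(4)}$ only the third equation in (\ref{res}) matters. Together with (\ref{Y5}) this gives
\begin{gather*}
Y^{(2)}=(\rho,\eta(\rho-1),0),\qquad Y^{(3)}=(0,0,2\rho(1-10i\eta)),\\
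Y^{(4)}=(0,0,2\rho),\qquad Y^{(5)}=\Big(\frac43,\frac43a\eta,2\rho-\frac83\Big).
\end{gather*}
By (\ref{F}), the arguments of $\ell$ in (\ref{g}) and (\ref{h}) therefore are
\[
\frac13\begin{pmatrix}i(8\rho-9)+\eta(52\rho-58+20a)\\ ia\eta(4\rho-8)\\ -\rho\big(\rho-5+i\eta(26\rho-23+14a)\big)\end{pmatrix}
\quad\mbox{and}\quad
\begin{pmatrix}-i(\rho+\frac43)+\eta(\rho-\frac{10}3)\\ 0\\ -4\rho-3\rho^2+i\eta(\frac83\rho+18\rho^2)\end{pmatrix}.
\]
The bracket in (\ref{ell}) accordingly takes the values
\[
-\frac{iE}6+\frac\eta6\big(-116+122\rho-25\rho^2+6a(4-\rho)\big)
\quad\mbox{and}\quad
\frac i6(-8+6\rho+9\rho^2)+\frac\eta6(-20+26\rho+63\rho^2).
\]
Multiplication by $-\frac{1-i\eta}2$ yields the formulae for $g$ and $h$. The last claim follows on applying (\ref{ell}) to the vector $(SV,\gamma S^2U,\rho(2-S^2)V)$.
\qed

Since $a$ enters $\re g$ with a negative sign, the bifurcation can be subcritical.

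\medskip
\proofc{theo3}
Let $N=1$, $\rho=\frac12$ and $a=7$. By Lemma \ref{lem_gh} and (\ref{cD}), we can fix a small $\eta$ such that $\re(g+h)>0$ and $\re\partial_K\Lambda(1)>0$. On the space of even functions with $V_0=U_0=0$, the operator $L$ has the simple eigenvalues $\pm i\omega$, and the rest of its spectrum is uniformly stable.

We apply the Hopf bifurcation theorem for parabolic equations (\cite[Chapter 3]{HI}). If the critical part of $Y$ is written as $2(A\psi+\bar A\bar\psi)\cos x$, then the quadratic correction is
\[
A^2\big(2Y^{(1)}\cos2x+Y^{(3)}\big)+\mbox{c.c.}+2|A|^2\big(Y^{(2)}\cos2x+Y^{(4)}\big).
\]
The cubic normal form hence is $A_\tau=\Lambda(1)A-(g+h)|A|^2A$, because $Y^{(5)}$ cancels in $g+h$. By the implicit function theorem, for small $\kappa>0$ there is a nearby value $K(\kappa)$ at which the same spectral picture and the same two signs persist. Small periodic orbits thus exist for $K$ slightly below $K(\kappa)$, where the equilibrium is linearly stable. Since (\ref{adm}) holds, these yield the claimed solutions of (\ref{0}).
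\qed

For the other two theorems we choose $\rho$ and $a$ differently, and keep this choice from now on.

\begin{lem}\label{lem_tune}
There are $\rho\in(\frac14,\frac13)$ and $a>0$ such that the numbers
\[
\nu:=-\frac{\re D}{\im D},\qquad m_0:=-\frac{\im D}{2\im g},\qquad G:=\frac{m_0\re g}{\re D},\qquad H:=\frac{m_0\re h}{\re D}
\]
satisfy $\nu\to0^+$, $m_0\to\frac3{4E}>0$, $G\to\frac{19}{80}$ and $H\to\frac1{16}$ as $\eta\to0$.
\end{lem}
\proof
The first two limits follow from (\ref{cD}) and Lemma \ref{lem_gh}, and so do
\[
H\to\frac{7-8\rho-18\rho^2}{4E},\qquad G\to\frac{134-133\rho+24\rho^2-6a(4-\rho)}{16E}.
\]
The former equals $\frac1{16}$ if $71\rho^2+21\rho-10=0$, and this equation has a root in $(\frac14,\frac13)$. For this root, the latter exceeds $\frac{89}{288}>\frac{19}{80}$ at $a=0$, and it tends to $-\infty$ as $a\to\infty$.
\qed

\section{From a Ginzburg-Landau equation to the Lorenz system}\label{sect4}
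In this section we consider $2\pi$-periodic functions $A=\sum_{j\in\Z}A_je^{ijx}$ with the norm $\|A\|_1:=\sum|A_j|$, and $\av{\cdot}$ denotes the spatial mean. With $\nu$, $G$ and $H$ as in Lemma \ref{lem_tune}, we study
\begin{equation}\label{GL}
A'=\Big(1+\frac i\nu\Big)A_{xx}+\sigma A+\Big(\frac i{2\nu}-G\Big)|A|^2A-H\av{|A|^2}A,\qquad {}':=\frac9{40}\frac{\partial}{\partial s},
\end{equation}
where
\[
\sigma:=G+H+\frac3{10}X_\star\nu^2\qquad\mbox{and}\qquad X_\star:=\frac{2423}{160}.
\]
If $A_0\ne0$, we write $A=A_0(1+p+iq)$ with real functions $p$ and $q$ of mean zero. We then define $X_1,X_2\in\C$, $X_3\in\R$ and real functions $\tilde p,\tilde q$ containing only modes $|j|\ge2$ by
\[
p=\nu p^\circ+\nu^2\Big(\frac14\re(X_1^2e^{2ix})+\tilde p\Big),\qquad q=\nu^2\big(\re(X_2e^{ix})+\tilde q\big),\qquad |A_0|^2=1+\nu^2X_3,
\]
where $p^\circ:=\re(X_1e^{ix})$. Finally, we introduce $\xi(A)\in\C^2\times\R$ and $\zeta(A)=(\zeta_j)_{|j|\ge2}$ through
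\begin{equation}\label{xi}
X_1=\frac9{40}\xi_1,\qquad X_2+\frac{31}{40}X_1=\frac{81}{160}\xi_2,\qquad X_3=X_\star-\frac{81}{160}\xi_3,\qquad \zeta_j=b_j\tilde p_j+i\tilde q_j,
\end{equation}
with $b_j:=\sqrt{1-j^{-2}}$. These coordinates determine $A$ up to the phase of $A_0$.

We extend $\varphi_s$ to $\C^2\times\R$ by replacing $\xi_1\xi_2$ in (\ref{lor}) with $\re(\bar\xi_1\xi_2)$, and we let $\pi(\xi):=(|\xi_1|^2,\re(\bar\xi_1\xi_2),|\xi_2|^2,\xi_3)$. Along this flow, the quantities
\[
\mathcal{E}:=|\xi_1|^2+|\xi_2|^2+(\xi_3-38)^2\qquad\mbox{and}\qquad \mathcal{J}:=\im(\bar\xi_1\xi_2)
\]
satisfy $\dot{\mathcal{E}}\le-2\mathcal{E}+3851$ and $\dot{\mathcal{J}}=-11\mathcal{J}$. For any $j_0>0$ and $s>0$, the map $\varphi_s$ hence sends the compact set
\[
\cK:=\{\mathcal{E}\le2000,\ |\mathcal{J}|\le j_0\}
\]
into its interior.

We now fix $T\ge2$ and $\delta>0$. If $\mathcal{J}=0$, then $(\xi_1,\xi_2)$ is a real vector times a phase factor, which is preserved by the flow and ignored by $\pi$. By compactness we can therefore fix $j_0$ so small that
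\begin{equation}\label{real}
\mbox{for each $\xi\in\cK$ there is $\tilde\xi\in\BB$ with }|\pi(\varphi_s\xi)-\pi(\varphi_s\tilde\xi)|\le\frac\delta3\mbox{ for all }s\in[0,T].
\end{equation}
For small $\eta$, the set
\[
\cM:=\{A\ |\ A_0\ne0,\ \xi(A)\in\cK,\ \|\zeta(A)\|_1\le1\}
\]
is bounded, and by Fatou's lemma it is closed under coefficientwise convergence. Both $\cM$ and $\pi(\xi(A))$ are invariant under translations of $A$ and under multiplication of $A$ by phase factors.

\begin{lem}\label{lem_GL}
If $\eta$ is sufficiently small, then each solution of (\ref{GL}) with $A(0)\in\cM$ exists for $s\in[0,T]$ and there satisfies $\|A\|_1\le2$, $|A_0|\ge\frac34$ and
\[
\big|\pi(\xi(A(s)))-\pi(\varphi_s\xi(A(0)))\big|\le\frac\delta3.
\]
Moreover, $A(s)$ lies in the interior of $\cM$ for all $s\in[1,T]$.
\end{lem}
\proof
We first compute on a time interval on which $|\xi|+\|\zeta\|_1\le R$. Error terms are measured in the algebra norm $\|\cdot\|_1$ and may depend on $R$. Let $f:=|1+p+iq|^2(1+p+iq)$ and $\tilde f:=f-\av f(1+p+iq)$. Then (\ref{GL}) gives
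\begin{align*}
(p+iq)'&=\Big(1+\frac i\nu\Big)(p+iq)_{xx}+\Big(\frac i{2\nu}-G\Big)|A_0|^2\tilde f,\\
(\ln|A_0|^2)'&=2\sigma-2H\av{|A|^2}-|A_0|^2\Big(2G\re\av f+\frac1\nu\im\av f\Big).
\end{align*}
Since $p=O(\nu)$, $q=O(\nu^2)$ and $\av{(p^\circ)^3}=0$, up to $O(\nu^4)$ we have
\[
\av f=1+3\av{p^2}+2i\av{pq},\qquad \tilde f=2p+3(p^2-\av{p^2})+p^3-3\av{p^2}p+2i(pq-\av{pq}).
\]
Let $\{\cdot\}$ denote twice the Fourier coefficient of index $1$. Inserting our coordinates, we obtain
\begin{equation}\label{X}
\begin{aligned}
X_1'&=-(1+2G)X_1+X_2+O(\nu),\\
X_2'&=-X_2+X_3X_1+3\{p^\circ\tilde p\}+O(\nu),\\
X_3'&=\tfrac35X_\star-2(G+H)X_3-(3G+H)|X_1|^2-\re(\bar X_1X_2)+O(\nu).
\end{aligned}
\end{equation}
In the second line the multiples of $|X_1|^2X_1$ have cancelled, their coefficients being $\frac38$, $\frac38$ and $-\frac34$.

In the equation for $\tilde q$, the term $\frac14\re(X_1^2e^{2ix})$ in $p$ removes the forcing of order $\frac1\nu$. For $|j|\ge2$ this leaves
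\begin{align*}
\tilde p_j'&=-(j^2+2G)\tilde p_j+\frac{j^2}\nu\tilde q_j-(p^\circ\tilde q)_j+P_j+O(\nu),\\
\tilde q_j'&=-j^2\tilde q_j-\frac{j^2-1}\nu\tilde p_j+3(p^\circ\tilde p)_j+\tilde P_j+O(\nu).
\end{align*}
Here $P_j$ and $\tilde P_j$ vanish for $|j|>3$, and they are polynomials of degree at most three in $X_1$, $X_2$ and their conjugates, with coefficients that converge as $\eta\to0$. Since $2b_j\tilde p_j=\zeta_j+\bar\zeta_{-j}$ and $2i\tilde q_j=\zeta_j-\bar\zeta_{-j}$, it follows that
\[
\zeta_j'=(i\Omega_j-j^2)\zeta_j-G(\zeta_j+\bar\zeta_{-j})+\dots+O(\nu),\qquad \Omega_j:=-\frac{j^2b_j}\nu.
\]
The dots stand for $b_jP_j+i\tilde P_j$ and for products of $X_1$ or $\bar X_1$ with $\zeta_{j\pm1}$ or $\bar\zeta_{-j\pm1}$.

Suppose that the lemma fails along a sequence $\eta\to0$. After passing to a subsequence, the initial values of $(\xi,\zeta)$ converge componentwise to a point with $\xi\in\cK$ and $\|\zeta\|_1\le1$. We apply Lemma \ref{lem_av}, assigning the frequency $0$ to $X_1$, $X_2$ and $X_3$. The numbers $j^2b_j$ are positive and strictly increasing in $|j|\ge2$. Hence the dotted terms, the term $G\bar\zeta_{-j}$ and the term $\{p^\circ\tilde p\}$ are nonresonant. By Lemma \ref{lem_tune}, the limit system consists of $\zeta_j'=-(j^2+\frac{19}{80})\zeta_j$ and
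\[
X_1'=-\tfrac{59}{40}X_1+X_2,\qquad X_2'=-X_2+X_3X_1,\qquad X_3'=\tfrac35(X_\star-X_3)-\tfrac{31}{40}|X_1|^2-\re(\bar X_1X_2).
\]
The substitution (\ref{xi}) transforms these three equations into the extended Lorenz system in the time $s$.

By the remark following Lemma \ref{lem_av}, the assumed bound holds up to $s=T$ if $R$ is large. Thus $\xi$ converges uniformly to a trajectory of $\varphi_s$ starting in $\cK$, and $\limsup\,\sup_{s\in[1,T]}\|\zeta\|_1<1$. All assertions therefore hold eventually along the subsequence, which is a contradiction.
\qed

\section{A trapping region for the full system. Proof of Theorem \ref{theo1}}\label{sect5}
\subsection{Separating critical, long and stable waves}
Long waves will be described by vectors $B=(V,U)\in\R^2$, for which we use the scalar product $B\cdot B':=2\beta VV'+UU'$. For the critical coefficients we then have
\begin{equation}\label{diss}
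\cD B\cdot B=\eta|B|^2,\qquad\mbox{where }\cD:=\begin{pmatrix}\eta&-1\\2\beta&\eta\end{pmatrix}.
\end{equation}
By Lemma \ref{lem_gh}, the vector $B^\star:=(V^{(5)},U^{(5)})$ satisfies
\[
\re\Gamma(B)\,B^\star\cdot B=\frac83\eta(1-2\rho)V^2+O(\eta^2|B|^2).
\]
Since $\rho<\frac12$ and $m_0$ is bounded, we can now {\em fix} $\eta$ so small that Lemma \ref{lem_GL} applies, that $c$, $\re D$ and $\re\partial_K\Lambda(1)$ are positive, and that
\begin{equation}\label{sign}
16m_0\re\Gamma(B)\,B^\star\cdot B\ge-\frac\eta2|B|^2\qquad\mbox{for all }B\in\R^2.
\end{equation}
From here on $\omega,c,D,g,h,\Gamma,\cD$ and the constants from Section \ref{sect4} are fixed, and $N\to\infty$. We choose $K_1\in\R$ such that $\sigma_1:=K_1\partial_K\Lambda(1)$ has real part $\sigma\re D$. We admit all coefficients in (\ref{sys}) which
\begin{equation}\label{near}
\mbox{differ by less than $\eps^3$ from those in (\ref{crit}), with $K$ replaced by $2\beta^2+\eps^2K_1$.}
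\end{equation}
By (\ref{coef}) and (\ref{adm}), for each large $N$ this defines a nonempty open set $\cP$ of parameter vectors.

Fix a small $\vartheta\in(0,\frac1{10})$. For $||k|-1|\le\vartheta$, let $\psi(k)$ be the eigenvector of $L(k)$ for $\Lambda(|k|)$ with first component $1$, and let $P^c(k)$ be the spectral projection onto the span of $\psi(k)$ and $\bar\psi(k)$. For $|k|\le2\vartheta$, let $P^l(k)$ be the spectral projection for the two eigenvalues near zero. Both are set equal to zero for other $k$, and $P^s:=1-P^c-P^l$. If $\vartheta$ is small and $N$ is large, then the following holds with constants independent of $N$.
\begin{itemize}
\item[(a)] For $|j|\le\vartheta N$ we have $\eps^{-2}\re\Lambda(1+\eps j)\le C-c_1j^2$. For each fixed $j$,
\[
\eps^{-2}\Lambda(1+\eps j)-i\Omega_j\to\sigma_1-Dj^2,\qquad\mbox{where now }\Omega_j:=\eps^{-2}\omega+\eps^{-1}cj.
\]
\item[(b)] The range of $P^l(k)$ is a graph $W=-2\beta V+O((k^2+\eps^2)|B|)$ over $B=(V,U)$. In these coordinates, $L(k)$ acts on it as $-k^2(\cD+O(k^2+\eps^2))$. Moreover,
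\[
|P^l(k)JF_{k_1,k_2}[Y,Y']|\le C|k|\,|Y|_{k_1}|Y'|_{k_2}\qquad\mbox{for }k=k_1+k_2.
\]
\item[(c)] $|e^{\tau L(k)}P^s(k)Y|_k\le Ce^{-c_1[k]^2\tau}|Y|_k$ for all $k$ and $\tau\ge0$.
\end{itemize}
Indeed, (a) and (c) follow from Lemmas \ref{lem_lin} and \ref{lem_norm}, using compactness for bounded $k$. For (b), observe that $P^l(k)=P^l(0)+O(k^2)$, that $P^l(0)$ annihilates $(0,0,1)$, and that the first two components in (\ref{F}) contain the factor $k$.

Given $A=\sum_{|j|\le\vartheta N}A_je^{ijx}$, we define $Y^c(A)$ by
\[
Y^c_{\pm(1+\eps j)}:=A_j\psi(1+\eps j)+\bar A_j\bar\psi(1+\eps j).
\]
Thus each $j$ contributes four waves. Those with amplitude $A_j$ have the exponent $\Lambda(1+\eps j)$, and those with amplitude $\bar A_j$ have the conjugate exponent. The function $Q(Y^c,Y^c)$ is a sum over pairs of waves. Let $\Psi(A)$ arise from this sum on multiplying each term by $(z-L(k))^{-1}$, where $z$ is the sum of the two exponents and $k$ is the sum of the two wavenumbers. For $k=0$ the term is a multiple of the eigenvector $(0,0,1)$, and the inverse is taken on its span.

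\begin{lem}\label{lem_Psi}
If $\vartheta$ is small, then the coefficients of the quadratic map $\Psi$ are bounded uniformly for large $N$.
\end{lem}
\proof
We have $|k|\le2\vartheta$ or $||k|-2|\le2\vartheta$, and $|\re z|\le C(\vartheta^2+\eps^2)$. For such $k$ the eigenvalues belonging to $P^s(k)$ have real parts below a negative number independent of $\vartheta$, so only the range of $P^l(k)$ needs attention. There either $|\im z|\ge\omega$, or $z=\Lambda(k')+\bar\Lambda(k'')$ with $|k'-k''|=|k|$, in which case $|\im z|\ge\frac c2|k|$. As $L(k)=O(k^2)$ on this range, the inverse is $O(1/|k|)$. This is compensated by the factor $|k|$ in (b).
\qed

Every $Y$ can uniquely be written as
\begin{equation}\label{dec}
Y=\eps Y^c(A)+\eps^2Z,\qquad Z=\Psi(A)+Y^l+Y^s,
\end{equation}
with $Y^l$ and $Y^s$ in the ranges of $P^l$ and $P^s$. Here $Y^l_0=0$, and we describe $Y^l$ by $B=(B_q)_{q\ge1}$, where $B_q$ consists of the first two components of $Y^l_{\pm\eps q}$.

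\subsection{The limit system}
In the next lemma and its proof, $t$ denotes the slow time $\eps^2\tau$.

\begin{lem}\label{lem_lim}
Consider solutions of (\ref{sys}) under (\ref{near}), along a sequence $N\to\infty$, on bounded $t$-intervals on which $\|A\|_1+\|B\|_1+\|Y^s\|\le R$. Then
\begin{equation}\label{Ys}
\|Y^s(t)\|\le Ce^{-c_1t/\eps^2}\|Y^s(0)\|+C(R)\eps.
\end{equation}
The pair $(A,B)$ satisfies a system as in Lemma \ref{lem_av}, with frequency $\Omega_j$ for $A_j$ and frequency $0$ for $B_q$. The limit system is
\begin{align}
A_t&=DA_{xx}+\sigma_1A-g|A|^2A-h\av{|A|^2}A,\label{limA}\\
\partial_tB_q&=-q^2\cD B_q-4\av{|A|^2}\re\Gamma(B_q)\,B^\star+\mathcal{G}_q(A),\label{limB}
\end{align}
where $\|\mathcal{G}(A)\|_1\le C\|A\|_1^4$.
\end{lem}
\proof
{\em Exact equations.} Inspection of wavenumbers shows that $P^cQ(Y^c,Y^c)=0$. Let $f_j$ be the coefficient of $\psi(1+\eps j)$ in the mode $1+\eps j$ of $2Q(Y^c,Z)+\eps Q(Z,Z)$. By the definition of $\Psi$,
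\begin{align}
\partial_tA_j&=\eps^{-2}\Lambda(1+\eps j)A_j+f_j,\nonumber\\
\partial_t(Y^l+Y^s)&=\eps^{-2}L(Y^l+Y^s)-\Psi'(A)f+(1-P^c)\Big(\frac2\eps Q(Y^c,Z)+Q(Z,Z)\Big).\label{rest}
\end{align}

{\em Remainders.} We have $[k]^{3/2}e^{-c_1[k]^2\tau}\le C\tau^{-3/4}e^{-c_1\tau/2}$, and the integral of the right-hand side with respect to $t$ is $O(\eps^2)$. Hence (c) and Lemma \ref{lem_norm} give (\ref{Ys}).

Since $\Psi(A)+Y^l$ has no modes with $||k|-1|\le3\vartheta$, we have $P^lQ(Y^c,Z)=P^lQ(Y^c,Y^s)$. By (b) and (\ref{diss}), the semigroup decays like $e^{-c_1k^2\tau}$ on the range of $P^l(k)$, and $|k|e^{-c_1k^2\tau}\le C\eps t^{-1/2}$. The last summand in (\ref{rest}) therefore contributes to $Y^l(t)$ at most
\[
C(R)\int_0^t(t-t')^{-1/2}\big(\|Y^s(t')\|+\eps\big)\,dt'\le C(R)\eps.
\]
Likewise, replacing $f$ by the part that stems from $2Q(Y^c,\Psi(A)+Y^l)$ causes errors whose time integrals are $O(\eps)$. What remains is a closed polynomial system of degree four for $(A,B)$, whose coefficients are bounded by Lemma \ref{lem_Psi}. They converge for fixed indices, and those of $\Psi$ tend to the vectors $Y^{(1)},\dots,Y^{(5)}$ and their conjugates. For indices beyond the cut-offs we set the unknowns and the nonlinear coefficients equal to zero, and take $-j^2$ or $-q^2$ as linear part. Each frequency mismatch has the form $n_1\omega\eps^{-2}+n_2c\eps^{-1}$ with fixed integers $n_1,n_2$, so that it vanishes or diverges. Hence Lemma \ref{lem_av} applies.

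{\em Resonant terms for $A_j$.} Terms containing $B$ involve either some $\bar A_{j'}$, or some $A_{j'}$ with $j'\ne j$, and are thus nonresonant. A resonant cubic monomial has the form $A_{j_1}A_{j_2}\bar A_{j_3}$ with $j_1+j_2-j_3=j$. Its three wavenumbers add up to $1+\eps j$, so exactly one of them is negative.

Suppose first that the negative one belongs to $\bar A_{j_3}$. The pairs formed from such waves contribute $Y^{(1)}A^2$ and $Y^{(5)}(|A|^2-\av{|A|^2})+Y^{(4)}\av{|A|^2}$ to $\Psi$, near the wavenumbers $2$ and $0$ respectively. Their interaction with the third wave gives
\[
-g|A|^2A+\ell\big(F_{0,1}[Y^{(4)}-Y^{(5)},\psi]\big)\av{|A|^2}A.
\]
Otherwise the negative wavenumber belongs to $A_{j_2}$, say. Then also $j_1-j_2+j_3=j$, whence $j_1=j$ and $j_2=j_3$. The three ways of selecting a pair give
\[
\ell\big(F_{2,-1}[Y^{(2)},\psi]+F_{0,1}[Y^{(3)},\bar\psi]+F_{0,1}[Y^{(4)},\psi]\big)\av{|A|^2}A.
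\]
In view of (\ref{h}), this proves (\ref{limA}).

{\em Resonant terms for $B_q$.} The first two components of $(P^l\Psi(A))_{\eps q}$ converge coefficientwise to $B^\star\sum_{|j-j'|=q}A_j\bar A_{j'}$. We hence need the resonant part of
\[
-B^\star\sum_{|j-j'|=q}2\re(f_j\bar A_{j'}).
\]
The terms without $B$ define $\mathcal{G}_q(A)$. In the limit, the part of $f_j$ containing $B$ is $\sum_{j''\ne j}\Gamma(B_{|j-j''|})A_{j''}$ plus terms with conjugate amplitudes. After multiplication by $\bar A_{j'}$, only the summand with $j''=j'$ is resonant. Summing over $j'$ and $j=j'\pm q$ yields (\ref{limB}).
\qed

\subsection{Restoring the initial bounds}
Let $\hat A:=m_0^{-1/2}\bar A$ and $s:=\frac9{40}(\re D)\eps^2\tau$, and let $\Theta>0$ be such that the original time equals $\Theta s$. By the definitions in Lemma \ref{lem_tune}, if $A$ solves (\ref{limA}), then $\hat A$ solves (\ref{GL}) up to a phase factor depending only on time. With $R_1$ to be chosen, we use the coordinates (\ref{dec}) to define
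\[
\cN:=\big\{y\in\cX\ \big|\ \hat A\in\cM,\ \|B\|_1\le R_1,\ \|Y^s\|\le1\big\}.
\]
We let $\Pi(y):=\pi(\xi(\hat A))$ if $|\hat A_0|\ge\frac12$, and we extend this continuously to all of $\cX$ as a function of $(A_{-1},A_0,A_1)$.

\begin{lem}\label{lem_trap}
There is $R_1>0$ such that for all large $N$ and all coefficients as in (\ref{near}), the following holds. If $y\in\cN$, then $\Phi_{\Theta s}y\in\cN$ for all $s\ge1$, and there is $\xi\in\BB$ such that
\begin{equation}\label{win}
|\Pi(\Phi_{\Theta s}y)-\pi(\varphi_s\xi)|\le\delta\qquad\mbox{for all }s\in[0,T].
\end{equation}
If $\xi(\hat A(0))$ is real, then this point can be taken for $\xi$. Moreover, $|\hat A_0|\ge\frac12$ and $\|Y\|\le C\eps$ for all $s\ge0$.
\end{lem}
\proof
Consider a solution of (\ref{limA})--(\ref{limB}) with $\hat A(0)\in\cM$. For $s\in[0,T]$, Lemma \ref{lem_GL} gives $\av{|A|^2}\le\|A\|_1^2\le4m_0$. From (\ref{diss}) and (\ref{sign}) we thus obtain that in the slow time $t$,
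\[
\|B(t)\|_1\le e^{-\eta t/2}\|B(0)\|_1+C,
\]
with $C$ independent of the solution. We fix $R_1$ so large that $\|B(0)\|_1\le R_1$ implies $\|B\|_1<R_1$ for $s\in[1,T]$.

Now take any sequence $N\to\infty$ with admissible coefficients and with initial data in $\cN$. Along a subsequence, $(A(0),B(0))$ converges componentwise to a point with $\hat A\in\cM$ and $\|B\|_1\le R_1$. By Lemma \ref{lem_lim}, Lemma \ref{lem_av} and the remark following the latter, $\|A\|_1+\|B\|_1+\|Y^s\|$ remains bounded up to $s=T$. The sequences $(e^{-i\Omega_jt}A_j)_j$ and $B$ converge to the limit solution, componentwise uniformly for $s\in[0,T]$, and in norm uniformly for $s\in[1,T]$. On the latter interval also $Y^s\to0$ uniformly.

The factors $e^{-i\Omega_jt}$ amount to a translation and a change of phase, which affect neither $\cM$ nor $\Pi$. By Lemma \ref{lem_GL}, for $s\in[1,T]$ the limit of $\hat A$ stays in a compact subset of the interior of $\cM$. Eventually along the subsequence, the solution hence lies in $\cN$ for $s\in[1,T]$, and on $[0,T]$ it satisfies $|\hat A_0|\ge\frac12$ and
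\[
|\Pi(\Phi_{\Theta s}y)-\pi(\varphi_s\xi(\hat A(0)))|\le\frac{2\delta}3.
\]
Since the sequence was arbitrary, these statements hold uniformly for all large $N$. Now (\ref{win}) follows from (\ref{real}), and since $T\ge2$, iteration covers all $s\ge1$.
\qed

For $\xi\in\BB$, let $\iota(\xi)$ be the state with $\xi(\hat A)=\xi$, $\zeta(\hat A)=0$, $\hat A_0>0$, $B=0$ and $Y^s=0$. The corresponding $Y$ is a cosine polynomial of size $O(\eps)$, so that $u$, $v$ and $w$ are positive for large $N$. Thus $\iota:\BB\to\cN$ is continuous, and $\Pi\circ\iota=\pi$.

\medskip
\proofc{theo1}
We carry out the above construction with $T+2$ and $\frac\delta2$ in place of $T$ and $\delta$, fix a large $N$, and let $\cU$ be the interior of $\cN$. For $t_0\ge\Theta$, (i) follows on applying Lemma \ref{lem_trap} to $\Phi_{t_0}y\in\cN$. For $t_0<\Theta$ we apply it to $y$ and use the positive invariance of $\BB$. If $\xi$ is an interior point of $\BB$, then $\iota(\xi)\in\cU$, and this gives (ii) with error $\frac\delta2$. Boundary points are covered by approximation. Finally, (iii) holds because $|\hat A_0|\ge\frac12$.
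\qed

\section{Positive entropy. Proof of Theorem \ref{theo2}}\label{sect6}
We use the following known fact: {\em the system (\ref{lor}) has a hyperbolic periodic orbit with a transversal homoclinic orbit.} It follows from Tucker's theorem that (\ref{lor}) has a singular-hyperbolic attractor (\cite{tucker}), since such attractors are homoclinic classes (\cite[Chapter 6]{AP}). See also \cite{CKP} for rigorous computations of transversal connecting orbits in (\ref{lor}). Being bounded for all times, these orbits lie in the interior of $\BB$. Smale's construction yields a horseshoe in the following form.

\begin{lem}\label{lem_hs}
There is a compact surface $\Sigma$ in the interior of $\BB$, transversal to the flow and disjoint from its mirror image, with continuous coordinates $(z_1,z_2)\in[-2,2]^2$ and the following property. There are $\alpha\in(0,1)$, disjoint compact intervals $I_0,I_1\subset(-\alpha,\alpha)$, and a continuous function $\theta>1$ on a neighborhood in $\R^3$ of the rectangles $\Sigma_i:=I_i\times[-1,1]$, such that $P\xi:=\varphi_{\theta(\xi)}\xi$ lies in $\Sigma$ and that for $i\in\{0,1\}$,
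\begin{equation}\label{cross}
\begin{array}{l}
\mbox{$|z_2|<1$ on $P(\Sigma_i)$, and of the two sides $\partial I_i\times[-1,1]$,}\\
\mbox{one is mapped into $\{z_1<-\alpha\}$ and the other into $\{z_1>\alpha\}$.}
\end{array}
\end{equation}
\end{lem}
\proof
The periodic orbit does not meet the $\xi_3$-axis, so a small section $\Sigma$ through it is disjoint from its mirror image. By the Hartman-Grobman theorem, we can choose coordinates in which the second return map is $(z_1,z_2)\mapsto(l_1z_1,l_2z_2)$ with $l_1>1>l_2>0$. The homoclinic orbit passes through a point $(p,0)$ and later through a point $(0,q)$, where $0<|p|,|q|<1$. By transversality, there is a short compact interval $I'\subset(-1,1)\setminus\{0\}$ around $p$ such that the transition map sends $I'\times\{0\}$ into $\{|z_2|<1\}$, with the endpoints on opposite sides of $\{z_1=0\}$. Let $I''$ be a compact interval around $0$, symmetric and disjoint from $I'$. For large $n$ we take $\alpha:=l_1^{-n}$, $I_0:=\alpha I''$ and $I_1:=\alpha I'$. Near $\Sigma_0$ we let $P$ consist of $n$ second returns, and near $\Sigma_1$ of $n$ second returns followed by the transition.
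\qed

Since only one direction is stretched, uniform approximation suffices to transfer this structure to (\ref{0}).

\medskip
\proofc{theo2}
We measure time in units of $\Theta$. Let $\cA$ be the closure of $\bigcup_{s\ge1}\Phi_s(\cN)$. By Lemma \ref{lem_trap} and the smoothing noted after Lemma \ref{lem_norm}, this is a compact positively invariant subset of $\cN$.

{\em A return map.} Fix $s_0\in(0,1)$ so small that $\bigcup_{|s|\le s_0}\varphi_s(\Sigma)$ is a flow box on which $\pi$ is injective, and let $z_3=s$ be its third coordinate. Let $O$ be a compact neighborhood of $\Sigma_0\cup\Sigma_1$ in this box on which $\theta$ is defined, and let $T>\max_O\theta$. By means of $\pi$ and Tietze's theorem we regard $z_1,z_2,z_3$ and $\theta$ as continuous functions on $\R^4$, with $1\le\theta\le T$. For a small $\delta_0>0$ and $i\in\{0,1\}$ we set
\[
\cY_i:=\big\{y\in\cN\ \big|\ \dist(\Pi y,\pi(\Sigma_i))\le\delta_0,\ (z_1,z_2)(\Pi y)\in I_i\times[-1,1]\big\},\qquad \cR y:=\Phi_{\theta(\Pi y)}y.
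\]
The map $\cR:\cN\to\cN$ is continuous. Below, $o(1)$ denotes quantities which tend to zero as $\delta\to0$ at a rate depending only on the objects just fixed for (\ref{lor}).

Let $y\in\cY_i$. If $\delta_0$ and $\delta$ are small, then the point $\xi$ from (\ref{win}), reflected if necessary, lies in $O$ and is close to the point of $\Sigma_i$ with coordinates $(z_1,z_2)(\Pi y)$. Moreover,
\[
\Pi\cR y=\pi(P\xi)+o(1),\qquad P\xi\in\Sigma.
\]
Fixing first $\delta_0$ and then $\delta$ small, we draw two conclusions. Firstly, the strict inequalities in (\ref{cross}) carry over to $\cR$ on $\cY_i$. Secondly, if $(z_1,z_2)(\Pi\cR y)\in I_j\times[-1,1]$, then $\dist(\Pi\cR y,\pi(\Sigma_j))=o(1)$, and hence $\cR y\in\cY_j$.

{\em All itineraries occur.} Call a path in $\cY_i$ a crossing of $\cY_i$ if $z_1\circ\Pi$ runs along it from one endpoint of $I_i$ to the other. An example is $\iota(I_i\times\{0\})$. By the two conclusions and the intermediate value theorem, the image under $\cR$ of any crossing contains crossings of both $\cY_0$ and $\cY_1$. We iterate this and discard the first step. For every word $(i_0,\dots,i_n)\in\{0,1\}^{n+1}$ we thereby find $y\in\cA$ such that
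\begin{equation}\label{word}
\cR^ky=\Phi_{s_k}y\in\cY_{i_k}\quad\mbox{and}\quad\dist(\Pi\cR^ky,\pi(\Sigma_{i_k}))=o(1)\qquad\mbox{for }0\le k\le n,
\end{equation}
where now $s_k\le kT$ denotes the $k$-th return time. To avoid a clash of notation, we write $s_\star$ for the half-length of the flow box.

{\em Different words give separated orbits.} Let $y$ and $y'$ be as in (\ref{word}), with words $(i_k)$, $(i_k')$ and return times $s_k$, $s_k'$. Suppose that
\begin{equation}\label{close}
|\Pi\Phi_sy-\Pi\Phi_sy'|\le\delta\qquad\mbox{for all }s\in[0,nT].
\end{equation}
We claim that $|s_k-s_k'|\le\delta_1$ and $i_k=i_k'$ for all $k\le n$, where $\delta_1$ is a small number independent of $\delta$ and $n$. For $k=0$ both times vanish. If $|s_k-s_k'|\le\delta_1$, then (\ref{win}) and (\ref{close}) give
\[
|\Pi\cR^ky-\Pi\cR^ky'|\le C\delta_1+o(1).
\]
For small $\delta_1$ and $\delta$ this implies $i_k=i_k'$ and, if $k<n$, also $|s_{k+1}-s'_{k+1}|\le\frac{s_\star}2$. Assume that $s_{k+1}\le s'_{k+1}$, say. Applying (\ref{win}) to $\cR^{k+1}y$, and then using (\ref{close}) and (\ref{word}), we obtain
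\[
s'_{k+1}-s_{k+1}=z_3(\Pi\Phi_{s'_{k+1}}y)+o(1)=z_3(\Pi\cR^{k+1}y')+o(1)=o(1).
\]
This is at most $\delta_1$ if $\delta$ is small, which completes the induction.

We have thus found $2^{n+1}$ points in $\cA$ no two of which satisfy (\ref{close}). As $\Pi$ is uniformly continuous on $\cA$, their orbits are separated in $\cX$ during $[0,nT]$ by a distance independent of $n$. In the original time, the topological entropy on $\cA$ is therefore at least $\frac{\ln2}{T\Theta}$.
\qed

\section{Appendix: An averaging lemma}
The following version of the averaging principle has been used in Lemmas \ref{lem_GL}, \ref{lem_lim} and \ref{lem_trap}. It allows for initial data which are bounded but not precompact.

Let $\ell^1$ be the space of summable complex sequences over a countable index set. A monomial $m(y)$ is a product of at most four factors $y_j$ or $\bar y_j$. For $n\in\mathbb{N}$ let
\[
f^n(y)=\sum_mc^n_m\,m(y),
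\]
where the vectors $c_m^n\in\ell^1$ are uniformly bounded and $c_m^n\to c_m$ in $\ell^1$ for each $m$.

Let real frequencies $\Omega_j^n$ be given, and let $\Omega_m^n$ be the sum of the frequencies of the factors of $m$, those of conjugate factors being counted negatively. We assume that for each pair $(m,j)$, either $\Omega_m^n=\Omega_j^n$ for all $n$, or $|\Omega_m^n-\Omega_j^n|\to\infty$. Pairs of the first kind are called resonant, and $f^{\rm res}_j(y)$ is the sum of $(c_m)_j\,m(y)$ over these.

Finally, let $\Lambda_j^n$ be real-linear maps on $\C$ which commute with multiplication by $i\Omega_j^n$ and converge to $\Lambda_j$. We assume that $|e^{t\Lambda_j^n}|\le Ce^{(C-a_j)t}$ for $t\ge0$, where $a_j\ge0$ and only finitely many $a_j$ lie below any given number.

\begin{lem}\label{lem_av}
Let $t_n\le t_\star$, and let $y^n\in C^0([0,t_n];\ell^1)$ be uniformly bounded and satisfy
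\[
y^n(t)=e^{t(i\Omega^n+\Lambda^n)}y^n(0)+\int_0^te^{(t-t')(i\Omega^n+\Lambda^n)}f^n(y^n(t'))\,dt'+o(1)
\]
in $\ell^1$, uniformly in $t$. Suppose that $y\in C^0([0,t_\star];\ell^1)$ is a mild solution of $y_t=\Lambda y+f^{\rm res}(y)$, and that $y^n(0)\to y(0)$ componentwise. Then with $e^n(t):=e^{t\Lambda^n}(y^n(0)-y(0))$ we have
\[
\sup_{t\le t_n}\big\|e^{-it\Omega^n}y^n(t)-y(t)-e^n(t)\big\|_1\to0.
\]
Here $e^n\to0$ componentwise uniformly on $[0,t_\star]$, and in $\ell^1$ uniformly on compact subsets of $(0,t_\star]$.
\end{lem}
\proof
The claims on $e^n$ follow by splitting the indices into a finite set and a set on which $a_j$ is large. In particular, $\int_0^{t_\star}\|e^n\|_1\to0$.

The function $\tilde y^n:=e^{-it\Omega^n}y^n$ satisfies the same integral equation with $\Omega^n$ deleted and with $f^n$ replaced by $\tilde f^n(t,\cdot):=e^{-it\Omega^n}f^n(e^{it\Omega^n}\cdot)$. These maps are uniformly Lipschitz on bounded sets. We have $e^{t\Lambda^n}y(0)\to e^{t\Lambda}y(0)$ and
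\[
\int_0^te^{(t-t')\Lambda^n}\tilde f^n(t',y(t'))\,dt'\to\int_0^te^{(t-t')\Lambda}f^{\rm res}(y(t'))\,dt',
\]
both uniformly in $t$. Indeed, since $y([0,t_\star])$ is compact, it suffices to consider finitely many monomials and components. For each of them the integrand either converges, or is a uniformly convergent continuous function times a factor whose frequency tends to infinity, so that the Riemann-Lebesgue lemma applies. Hence $d_n:=\|\tilde y^n-y-e^n\|_1$ satisfies
\[
d_n(t)\le o(1)+C\int_0^t\big(d_n+\|e^n\|_1\big),
\]
and Gronwall's lemma completes the proof.
\qed

\noindent
{\bf Remark.}\quad The lemma bounds $\limsup_n\sup_{t\le t_n}\|y^n\|_1$ by a number which does not depend on the assumed uniform bound. We may therefore choose $R$ larger than this number, and let $t_n$ be the first time at which the norm reaches $R$, or $t_n=t_\star$ if there is none. It follows that $t_n=t_\star$ for all large $n$. By (\ref{Ys}), the same argument applies when $\|Y^s\|$ is added to the norm.

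\end{document}
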